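\documentclass[english,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{babel}

\begin{document}

\title{Exact signals of the tidal charge in the absorption and emission of the brane-world black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the absorption and the Hawking radiation of massless brane fields of spin $0$, $1/2$ and $1$ by the black hole with tidal charge. We prove that, at fixed mass, every greybody factor increases strictly as the tidal charge goes from zero to more negative values. This holds for all frequencies and multipoles and for arbitrarily large charge. It follows that a small negative tidal charge enhances the emission in each mode and the total luminosity, although it lowers the temperature, while a large one suppresses them. For photons we prove that the emission in each mode has exactly one maximum and returns to the Schwarzschild value at exactly one critical charge.
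\end{abstract}

\maketitle

\section{Introduction}

In the brane-world picture matter lives on a four-dimensional hypersurface, and only gravity explores the extra dimension \cite{RS}. A small black hole in such a world is expected to radiate mainly into the fields on the brane \cite{EHM}. The absorption and emission spectra of these fields are therefore a natural place to look for the influence of the bulk. A simple setting for this question is the solution of Dadhich, Maartens, Papadopoulos and Rezania \cite{DMPR}. It is the static spherical metric with $-g_{00}=1/g_{rr}=f$, where
\begin{equation}\label{metric}
f=1-\frac{2M}{r}-\frac{Q}{r^2},\qquad M>0 .
\end{equation}
The tidal charge $-Q$ comes from the bulk Weyl tensor, and the case $Q>0$ has no counterpart in Einstein-Maxwell theory. With $d=\sqrt{M^2+Q}$, the roots of $f$ are $r_\pm=M\pm d$, and the temperature of the horizon $r_+$ is given by
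\begin{equation}\label{temp}
\frac1T=\frac{2\pi r_+^2}{d}=8\pi M+\frac{2\pi(d-M)^2}{d}.
\end{equation}

Shen, Wang and Su \cite{SWS} computed the spectra of this black hole numerically. For the multipoles and charges they examined, the scalar absorption cross sections exceeded those of the Schwarzschild hole of equal mass. They also found that the peak of the emission spectrum lies above the Schwarzschild peak up to a critical charge $Q_h\approx20M^2$, although the hole is colder. Toshmatov, Stuchl\'ik, Schee and Ahmedov \cite{TSSA} found the same trend in the absorption with the WKB method and in the low and high frequency limits. De Oliveira computed the scalar and electromagnetic spectra numerically \cite{dO1,dO2}, and Malik recently extended the WKB analysis to massive scalars \cite{Malik}. On the analytic side there are rigorous lower bounds on greybody factors \cite{BV,NB} and expressions for them in terms of monodromy and connection data \cite{CLMR}; see \cite{KZ} for a review.

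To our knowledge, it has not been shown that the exact greybody factor is monotonic in the tidal charge. A monotonic lower bound does not imply this. Neither does the lowering of the potential barrier, since transmission is in general not monotonic in the potential. Moreover, the reflection at high frequency is exponentially small, so its variation is invisible at any finite order in the inverse frequency.

In the present paper we settle this question. Let $\mathcal A_l$ be the greybody factor of a massless test field of spin $s=0,\frac12,1$, with frequency $\omega>0$ and total angular momentum $l=s,s+1,\dots$. Let $N_l=\mathcal A_l/(e^{\omega/T}-\epsilon)$, with $\epsilon=(-1)^{2s}$, be the mean number of quanta emitted in this mode. At fixed $M$ we prove the following.
\begin{enumerate}
\item[(i)] $\partial\mathcal A_l/\partial Q>0$ for all $s$, $l$, $\omega$ and all $Q\ge0$. The total absorption cross section is strictly increasing in $Q\ge0$ at every frequency.
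\item[(ii)] Each $N_l$, the total spectrum at any given frequency, the height of its peak, and the luminosity exceed their Schwarzschild values for sufficiently small $Q>0$. All of them tend to zero as $Q\to\infty$.
\item[(iii)] For photons, and for each $l$ and $\omega$, there are numbers $0<Q_m<Q_h$ such that $N_l$ increases strictly for $-M^2<Q<Q_m$ and decreases strictly for $Q>Q_m$. It exceeds its Schwarzschild value if and only if $0<Q<Q_h$.
\end{enumerate}

We combine two known methods. The first is an integral transformation of the type introduced by Whiting to prove mode stability \cite{Whiting,CTC}. It separates the Planck factor from the reflection coefficient. The second is the theory of completely monotonic amplitudes of Hartman \cite{Hartman} and of Lorch, Szego and Muldoon \cite{LS,LMS}, from which we also take the use of the phase as an independent variable. The new step is a way of comparing black holes of different charge in which the variation of the transformed equation has a completely monotonic form.

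In Sec.~II we derive an exact expression for the greybody factor. In Sec.~III we determine its dependence on the tidal charge and prove (i)--(iii). Sec.~IV contains our conclusions. We set $G=c=\hbar=k_B=1$.

\section{Wave Equations on the Brane}

In this section $Q$ may have any value above $-M^2$. We write $L=l(l+1)$, $\Delta=r^2f$, $dr_*=dr/f$, and
\begin{equation}\label{par}
m=2M\omega,\qquad \kappa=2\omega d,\qquad B=4\omega^2Q=\kappa^2-m^2,\qquad
y=\frac{\omega}{2\pi T}=\frac{\omega r_+^2}{d}=\frac{(\kappa+m)^2}{2\kappa}.
\end{equation}
We use the standard expansions of solutions at regular and irregular singular points, which are locally uniform in the parameters \cite{Olver}.

\subsection{The radial equations}

The scalar and electromagnetic fields satisfy
\begin{equation}\label{RW}
\frac{d^2\Psi}{dr_*^2}+\left[\omega^2-f\left(\frac{L}{r^2}+(1-s)\frac{f'}{r}\right)\right]\Psi=0,\qquad s=0,1,
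\end{equation}
and the massless Dirac field satisfies
\begin{equation}\label{Dirac}
\left(\frac{d}{dr_*}\mp i\omega\right)\Psi_\pm=\left(l+\tfrac12\right)\frac{\sqrt f}{r}\,\Psi_\mp .
\end{equation}
We take the solution that is purely outgoing at infinity, with unit amplitude. Near the horizon it contains an outgoing wave $ae^{i\omega r_*}$ and an ingoing wave $be^{-i\omega r_*}$. Flux conservation gives $|a|^2-|b|^2=1$, so that
\begin{equation}\label{Adef}
\mathcal A_l=\frac1{|a|^2}=\frac{1}{1+|b|^2}.
\end{equation}

The three spins can be treated together. For $s=0$ we put $\psi=e^{-i\omega r_*}\Psi/r$. For $s=\frac12$ we put $\chi=e^{-i\omega r_*}\Psi_+$ and $\psi=e^{-i\omega r_*}\Psi_-/\sqrt\Delta$, which gives
\[
\chi'=(l+\tfrac12)\psi,\qquad \Delta\psi'+(\tfrac12\Delta'+2i\omega r^2)\psi=(l+\tfrac12)\chi .
\]
For $s=1$ we put $\chi=e^{-i\omega r_*}\Psi$ and $\psi=\chi'/r$, which gives
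\[
r(\Delta\psi)'-\Delta\psi+2i\omega r^3\psi=L\chi .
\]
After eliminating $\chi$ by differentiation, we obtain in all cases the Teukolsky-type equation
\begin{equation}\label{master}
\Delta\psi''+\left[(s+1)\Delta'+2i\omega r^2\right]\psi'
+\left[2i\omega(2s+1)r-L+s(s+1)\right]\psi=0 .
\end{equation}

Our solution behaves as $\psi\simeq Cr^{-2s-1}$ for large $r$ with $0\le\arg r\le\pi/2$. Every solution independent of it grows exponentially as $r\to i\infty$. Near $r_+$, it is the sum of an analytic function and a part $\psi_{\rm sing}$, which is $(r-r_+)^{-s-iy}$ times an analytic function. Let $K=\lim_{r\downarrow r_+}\Delta^s|\psi_{\rm sing}|$. For $s=0,\frac12,1$ the definitions above give, respectively,
\[
|C|=1,\quad \frac{l+1/2}{2\omega},\quad \frac{L}{2\omega};
\qquad\qquad
K=\frac{|b|}{r_+},\quad |b|,\quad 2\omega r_+|b| .
\]
These are summarized by
\begin{equation}\label{bK}
|b|=\frac{(l+s)!}{(l-s)!}\,\frac{r_+}{(2\omega r_+)^{2s}}\,\frac{K}{|C|},
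\end{equation}
whose right side does not depend on the normalization of $\psi$.

\subsection{The transformed equation}

For ${\rm Im}\,r>0$ we look for a solution
\begin{equation}\label{lap}
\psi(r)=\int_0^\infty e^{2i\omega rt}\,\Phi(t)\,dt ,
\end{equation}
where $t$ is a dimensionless variable. Let $p=t(1+t)$. Integration by parts turns Eq.~(\ref{master}) into
\begin{equation}\label{Phi}
p\,\Phi''+\left[2(1-s)t+1-2s+2imt^2\right]\Phi'
+\left[Bt^2+2im(1-s)t-L+s^2-s\right]\Phi=0 .
\end{equation}
We choose the Frobenius solution $\Phi=t^{2s}(1+O(t))$. The boundary term at $t=0$ is proportional to $\lim(t\Phi'-2s\Phi)$ and vanishes. The substitution $\Phi=t^s(1+t)^{im}e^{-imt}\varphi$ gives the real equation
\begin{equation}\label{dual}
(p\varphi')'+\left(q-L-\frac{s^2}{t}\right)\varphi=0,\qquad
q=\frac{m^2t^3}{1+t}+Bt^2 ,
\end{equation}
with $\varphi=t^s(1+O(t))$. The tidal charge now appears only in the term $Bt^2$.

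Let $\varphi_+$ be the solution of Eq.~(\ref{dual}) with
\begin{equation}\label{out}
\varphi_+=\kappa^{-1/2}\,t^{-1-i(y-m)}e^{i\kappa t}\left(1+O(1/t)\right),\qquad t\to\infty .
\end{equation}
It has unit flux, $p\,{\rm Im}(\bar\varphi_+\varphi_+')=1$. Since $\varphi$ is real, we have $\varphi=\sqrt\kappa\,(\alpha\varphi_++\bar\alpha\bar\varphi_+)$ with $\alpha\neq0$. The Jost function is
\begin{equation}\label{jost}
F=p\,(\varphi\varphi_+'-\varphi'\varphi_+)=2i\sqrt\kappa\,\bar\alpha .
\end{equation}
In particular $\Phi=O(t^{s-1})$ at infinity. Hence the integral (\ref{lap}) converges and there is no boundary term at infinity.

As $r\to i\infty$, Watson's lemma gives $\psi\simeq(2s)!\,(-2i\omega r)^{-2s-1}$. So (\ref{lap}) is a multiple of the required solution, and
\[
|C|=(2s)!/(2\omega)^{2s+1}.
\]
Next let $r=r_++i\delta$ with $\delta\downarrow0$. Because $2\omega r_+=\kappa+m$, the $\bar\varphi_+$ part of the integrand is $\bar\alpha\,t^{s-1+iy}e^{-2\omega\delta t}(1+O(1/t))$. Its leading term produces the singularity
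\[
\psi_{\rm sing}\simeq\bar\alpha\,\Gamma(s+iy)\left[-2i\omega(r-r_+)\right]^{-s-iy}.
\]
The leading term of the $\varphi_+$ part oscillates as $e^{2i\kappa t}$ and has a finite limit. The $O(t^{s-2})$ remainders have finite limits for $s<1$, and contribute $O(|\ln\delta|)$ for $s=1$. None of these affects the coefficient of the singularity. Continuing $\psi_{\rm sing}$ to real $r>r_+$ and using $\Delta\simeq2d(r-r_+)$, we find
\[
K^2=|\alpha|^2\,|\Gamma(s+iy)|^2e^{-\pi y}(d/\omega)^{2s}.
\]

We insert these values into Eq.~(\ref{bK}) and use $4\omega^2r_+^2=2\kappa y$, together with
\[
y^{1-2s}e^{-\pi y}|\Gamma(s+iy)|^2=\frac{2\pi}{e^{2\pi y}-\epsilon},\qquad s=0,\tfrac12,1 .
\]
The result is
\begin{equation}\label{fact}
|b|^2=\frac{S_l}{e^{\omega/T}-\epsilon},\qquad S_l=\pi\binom{l+s}{2s}^2|F|^2>0 .
\end{equation}
Therefore
\begin{equation}\label{exact}
\mathcal A_l=\frac{e^{\omega/T}-\epsilon}{e^{\omega/T}-\epsilon+S_l},\qquad
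N_l=\frac{1}{e^{\omega/T}-\epsilon+S_l}.
\end{equation}
These formulas are exact. Neitzke's asymptotic result for Schwarzschild scalars at large imaginary frequency \cite{Neitzke} has the same form, with $S_l$ replaced by $4$.

As a check on the normalization, take $l=s$ and $\omega\to0$. Eq.~(\ref{dual}) then reduces to a Bessel equation in $\kappa t$, and $S_s\simeq\pi/\kappa$, $8/\kappa^2$, $9\pi/\kappa^3$ for the three spins. At $Q=0$ this gives $\mathcal A_s\simeq16M^2\omega^2$, $M^2\omega^2$, $64M^4\omega^4/9$, in agreement with Page \cite{Page}.

\section{Absorption and Emission Spectra}

By Eq.~(\ref{exact}), it remains to understand how $S_l$ depends on $B$. The first order change of $|F|^2$ is an integral of an oscillating function, so its sign is not evident. We will obtain the sign from complete monotonicity.

\subsection{Completely monotonic functions}

A function $k$ on $(0,\infty)$ is completely monotonic (CM) if $(-1)^nk^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem this is equivalent to $k$ being the Laplace transform of a positive measure on $[0,\infty)$ \cite{Widder}. Sums, products, positive mixtures and finite pointwise limits of CM functions are CM. If $k$ is CM, so are $-k'$ and $e^k$. We need two further properties.

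\medskip
{\it Property A. Let $t(x)$ map $(0,\infty)$ onto itself, with $dt/dx=h(t)$ and $h$ positive and CM. Then every CM function of $t$ is CM in $x$, and $t/x$ is CM in $x$.}
\medskip

Indeed, $-d/dx=-h\,d/dt$ maps CM functions of $t$ to CM functions of $t$, and iterating proves the first claim. The second follows from $t(x)/x=\int_0^1h(t(vx))\,dv$.

\medskip
{\it Property B. Let $V$ be CM with $V(\infty)=0$, and let $E>0$. Suppose that $U''+(E-V)U=0$, that ${\rm Im}(\bar UU')=1$, and that $\beta=\sqrt E\,|U|^2\to1$ as $x\to\infty$. Then $\beta$ is CM in $x$. If such a solution exists for every $E>0$, then $\beta$ is also CM in $E$ at fixed $x$.}
\medskip

The statement about $x$ is due to Hartman \cite{Hartman}. We give a proof that also displays the dependence on $E$. The products $|U|^2$, $U^2$, $\bar U^2$ span the solutions of
\begin{equation}\label{third}
\beta'''+4(E-V)\beta'-2V'\beta=0 .
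\end{equation}
The phase of $U$ increases at the rate $|U|^{-2}\to\sqrt E$. Hence $\sqrt E|U|^2$ is the only solution that tends to $1$. Eq.~(\ref{third}) is the derivative of
\[
\beta''+4E(\beta-1)=4V\beta+2\int_x^\infty V'\beta\,dx' .
\]
Write $V=\int e^{-ux}dv(u)$, with $v$ a positive measure on $u>0$. The last equation is solved by $\beta=\sum_{n\ge0}\mathcal K^n1$, where the linear operator $\mathcal K$ is defined by
\begin{equation}\label{kernel}
\mathcal K e^{-\tau x}=\int\frac{4\tau+2u}{\tau+u}\;\frac{e^{-(\tau+u)x}}{(\tau+u)^2+4E}\;dv(u).
\end{equation}
This operator preserves CM functions, and $\mathcal Kk\le Vk/E$ for CM $k$. So the series converges where $V<E$, tends to $1$ at infinity, and is the Laplace transform of a positive measure. Such a transform is singular at its abscissa of convergence \cite{Widder}. But $|U|^2$ is real analytic for $x>0$. Thus the transform, and by monotone convergence the series, equals $\sqrt E|U|^2$ for all $x>0$. By Eq.~(\ref{kernel}) each term is CM in $x$ and in $E$, which proves Property B.

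\subsection{The dependence on the tidal charge}

We now take $Q\ge0$ and prove
\begin{equation}\label{main}
\frac{\partial S_l}{\partial B}<0\qquad\text{at fixed } m,\ l,\ s .
\end{equation}
With $c=B/\kappa^2\in[0,1)$ we have $q=\kappa^2t^2(t+c)/(1+t)>0$.

First we remove the angular terms from Eq.~(\ref{dual}). The equation $(pP')'=(L+s^2/t)P$ has the solution
\begin{equation}\label{jacobi}
P=t^s\,{}_2F_1(s-l,\,l+s+1;\,2s+1;\,-t)=t^s\prod_{j=1}^{l-s}\left(1+\frac{t}{t_j}\right),\qquad 0<t_j<1 .
\end{equation}
The factorization holds because the polynomial is a multiple of the Jacobi polynomial $P^{(2s,0)}_{l-s}(1+2t)$, whose zeros lie in $-1<t<0$. Define $u=\varphi_+/P$ and $w=pP^2u'$. Then
\begin{equation}\label{sys}
u'=\frac{w}{pP^2},\qquad w'=-qP^2u,\qquad {\rm Im}(\bar uw)=1 .
\end{equation}
Let $u_0,w_0$ be the corresponding functions for $\varphi$, so that $F=u_0w-w_0u$. As $t\to0$ we have $u_0\to1$, $w_0=O(t^{2s+3})$ and $u=O(t^{-2s}|\ln t|)$. Hence
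\begin{equation}\label{w0}
F=w(0).
\end{equation}

Next we examine the amplitude of $w$. Introduce
\begin{equation}\label{xZ}
x=\int_0^t\sqrt{q/p}\;dt',\qquad Z=\sqrt{pq}\,P^2=\kappa\,t^{3/2}(t+c)^{1/2}P^2 .
\end{equation}
The function
\[
h=\frac{dt}{dx}=\frac1\kappa\left(\frac{t+1}{t}\right)^{1/2}\left(\frac{t+1}{t+c}\right)^{1/2}
\]
is CM in $t$, because $\ln[(t+1)/(t+c)]=\int_c^1dv/(t+v)$ is CM for every $c\in[0,1)$. So Property A applies to $t(x)$. In particular,
\begin{equation}\label{mu}
\mu=\frac{Z_x}{2Z}=\frac h4\left[\frac{3+4s}{t}+\frac1{t+c}+\sum_j\frac{4}{t+t_j}\right]
\end{equation}
is CM in $x$, and it vanishes at infinity. Eq.~(\ref{sys}) becomes $u_x=w/Z$, $w_x=-Zu$. Thus $U=w/\sqrt Z$ has unit flux and satisfies
\[
U_{xx}+\left[1-(\mu^2-\mu_x)\right]U=0 .
\]
The potential $\mu^2-\mu_x$ is CM and vanishes at infinity, and $|U|\to1$ by Eq.~(\ref{out}). Property B shows that
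\begin{equation}\label{beta}
\beta=|w|^2/Z\ \text{ is CM in } x,\qquad \beta\ge1 .
\end{equation}
Up to a constant, the phase of $w$ is $\vartheta=\int_0^xdx'/\beta$. Since $dx/d\vartheta=\beta$, Property A applies also to $x(\vartheta)$.

We now vary $B$. We compare different black holes at equal values of
\begin{equation}\label{zeta}
\zeta=\int_0^tqP^2dt' .
\end{equation}
In this variable $w_{\zeta\zeta}+w/Z^2=0$ and ${\rm Im}(\bar ww_\zeta)=1$. So $\rho=|w|$ satisfies
\begin{equation}\label{erm}
\rho_{\zeta\zeta}+\frac{\rho}{Z^2}=\frac1{\rho^3},\qquad d\vartheta=\frac{d\zeta}{\rho^2}.
\end{equation}
Define
\[
Y=-\partial_B\ln\rho^2\big|_\zeta,\qquad \Lambda=-\partial_B\ln Z^2\big|_\zeta ,
\]
with right derivatives at $B=0$. Differentiating the equation for $\rho$ with respect to $B$ gives $\rho^2(\rho^2Y_\zeta)_\zeta+4Y=2\Lambda\rho^4/Z^2$, that is,
\begin{equation}\label{osc}
Y_{\vartheta\vartheta}+4Y=2g,\qquad g=\Lambda\beta^2 .
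\end{equation}

The reason for using $\zeta$ is the form taken by $\Lambda$. Let
\begin{equation}\label{R}
R(t)=\frac{1}{t^3P^2}\int_0^tt'^2P(t')^2dt'
=\int_0^1v^{2+2s}\prod_j\left[v+\frac{(1-v)t_j}{t+t_j}\right]^2dv .
\end{equation}
The second form shows that $R$ is CM, with $R(0)=1/(2s+3)$ and $R(\infty)=1/(2l+3)$. The first form gives
\[
3R+tR'+2tR\,P'/P=1,\qquad \partial_Bt\big|_\zeta=-t^3R/q .
\]
Since $\partial_B\ln Z^2|_t=t^2/q$, we obtain
\begin{equation}\label{Lam}
\Lambda=\frac{t^2}{q}\left[R\left(3+\frac{t}{t+c}+\frac{4tP'}{P}\right)-1\right].
\end{equation}
Eliminating $P'/P$ turns this into
\begin{equation}\label{key}
\frac{\Lambda}{t}=\frac1{\kappa^2}\left(1+\frac{1-c}{t+c}\right)
\left[\frac{1-3R}{t}-2R'+\frac{R}{t+c}\right].
\end{equation}
Each of the three terms in the square bracket is CM. For the first one this follows from
\[
\frac{1-3R(t)}{t}=\frac{2s}{(2s+3)\,t}+3\int_0^1\left[-R'(vt)\right]dv .
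\]
Thus $\Lambda/t$ is strictly positive and CM in $t$. Using Property A twice, we see that every factor of
\[
\frac g\vartheta=\frac\Lambda t\cdot\frac tx\cdot\frac x\vartheta\cdot\beta^2
\]
is CM in $\vartheta$. Hence there is a nonzero positive measure $\nu$ with
\begin{equation}\label{g}
g=\vartheta\int e^{-\tau\vartheta}d\nu(\tau).
\end{equation}
By Eq.~(\ref{Lam}), $\Lambda$ and $g$ tend to the finite limit $(2l+1)/[(2l+3)\kappa^2]$ at infinity. So $\nu$ has no mass at $\tau=0$.

To solve Eq.~(\ref{osc}) we need the behavior of $Y$ at both ends. The solution $\varphi_+$ is analytic in $B$, and its expansions at $t=0$ and $t=\infty$ may be differentiated in $t$ and $B$. From Eq.~(\ref{sys}),
\[
\partial_B\rho^2\big|_\zeta=\partial_B\rho^2\big|_t+2t^3RP^2\,{\rm Re}(\bar uw).
\]
The last term is $O(t^3|\ln t|)$ as $t\to0$. Eqs.~(\ref{fact}) and (\ref{w0}) then give
\begin{equation}\label{Y0}
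Y(0)=-\partial_B\ln S_l .
\end{equation}
At infinity the oscillating factors cancel in $\beta$, which has an expansion in powers of $1/t$ with leading term $1$. Since $\partial_Bt|_\zeta=O(t)$, we have $\partial_B\beta|_\zeta=O(1/t)$. Therefore $Y=\Lambda/2-\partial_B\ln\beta|_\zeta$ has a finite limit.

One solution of Eq.~(\ref{osc}) with the source (\ref{g}) is
\begin{equation}\label{Yp}
Y_1(\vartheta)=\int e^{-\tau\vartheta}\left[\frac{2\vartheta}{\tau^2+4}+\frac{4\tau}{(\tau^2+4)^2}\right]d\nu(\tau).
\end{equation}
Its derivative is bounded in modulus by a constant times $\int e^{-\tau\vartheta/2}d\nu$, which vanishes as $\vartheta\to\infty$. So the increments of both $Y$ and $Y_1$ over intervals of length $\pi/2$ tend to zero. Their difference is a combination of $\sin2\vartheta$ and $\cos2\vartheta$, and must therefore vanish. Letting $\vartheta\to0$ in $Y=Y_1$, we find
\begin{equation}\label{pos}
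-\partial_B\ln S_l\ \ge\ \int\frac{4\tau}{(\tau^2+4)^2}\,d\nu(\tau)\ >\ 0 .
\end{equation}
This proves Eq.~(\ref{main}).

\subsection{The absorption cross section}

For $Q\ge0$, the numerator of $|b|^2$ in Eq.~(\ref{fact}) has a strictly negative $Q$ derivative. The denominator is nondecreasing by Eq.~(\ref{temp}). Hence
\begin{equation}\label{mono}
\frac{\partial\mathcal A_l}{\partial Q}>0\qquad\text{for all } Q\ge0,\ \omega>0,\ l\ge s .
\end{equation}

To sum over multipoles we need a uniform bound, which also follows from Eq.~(\ref{beta}). Write $w_x/w=n+i/\beta$. Then $n=\mu+\beta_x/(2\beta)\le\mu$, and the equation $w_{xx}=2\mu w_x-w$ gives
\[
n_x=n(2\mu-n)+\beta^{-2}-1 .
\]
If $n>1$ at some point, then $n_x\ge n^2-1>0$ from there on. This contradicts $n\le\mu\to0$. So $n\le1$ everywhere, and
\[
|F|^2\ge e^{-2x}|w|^2\ge e^{-2x}Z .
\]
Now $x\le\kappa t$ and $Z\ge\kappa t^{2l+2}$ by Eqs.~(\ref{jacobi}) and (\ref{xZ}). Choosing $t=(l+1)/\kappa$, we obtain
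\begin{equation}\label{Slow}
S_l\ge\pi\kappa\left(\frac{l+1}{e\kappa}\right)^{2l+2}.
\end{equation}
When $l+1\ge e^3(1+\kappa)$, this gives $S_l\ge\pi e^{4(l+1)}$, while $e^{\omega/T}\le e^{4\pi\kappa}\le e^{l+1}$. For these multipoles $\mathcal A_l\le e^{-3(l+1)}$. Using $\mathcal A_l<1$ for the others, we get
\begin{equation}\label{sum}
\Sigma(\omega,Q)\equiv\sum_{l\ge s}(2l+1)\mathcal A_l\le C_0(1+2\omega d)^2
\end{equation}
with an absolute constant $C_0$. The convergence is locally uniform in $\omega>0$ and $Q\ge0$.

The total cross section $\sigma_{tot}=\pi\Sigma/\omega^2$ is therefore continuous and strictly increasing in $Q\ge0$. This completes the proof of (i). As $Q\to\infty$, $S_l$ stays bounded and $T\to0$, so every $\mathcal A_l\to1$ and $\sigma_{tot}\to\infty$. Thus, at given $M$ and $\omega$, each value of $\sigma_{tot}$ above the Schwarzschild one belongs to exactly one negative tidal charge.

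\subsection{The emission spectrum}

For one helicity state, the spectrum and the luminosity are
\begin{equation}\label{spec}
\frac{dH}{d\omega}=\frac{\omega}{2\pi}\sum_l(2l+1)N_l=\frac{\omega}{2\pi}\,\Sigma(\omega,Q)\,\Pi(\omega/T),
\qquad H=\int_0^\infty\frac{dH}{d\omega}\,d\omega ,
\end{equation}
where $\Pi(\xi)=1/(e^\xi-\epsilon)$.

Eq.~(\ref{temp}) shows that $1/T-8\pi M=O(Q^2)$, whereas $S_l$ decreases at first order in $Q$. Eq.~(\ref{exact}) gives
\begin{equation}\label{enh}
\frac{\partial N_l}{\partial Q}\bigg|_{Q=0}=-N_l^2\,\frac{\partial S_l}{\partial Q}\bigg|_{Q=0}>0 .
\end{equation}
So each mode is enhanced by a sufficiently small negative tidal charge.

For the total emission, fix a compact interval of positive frequencies. By Eq.~(\ref{mono}), applied to the lowest multipole, there is $c_1>0$ such that $\Sigma(\omega,Q)\ge\Sigma(\omega,0)+c_1Q$ on this interval for small $Q$. At all other frequencies $\Sigma(\omega,Q)\ge\Sigma(\omega,0)$. Since $\Pi$ is convex for $\xi>0$, we also have
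\[
0\le\Pi(8\pi M\omega)-\Pi(\omega/T)\le\omega\,|\Pi'(8\pi M\omega)|\left(\frac1T-8\pi M\right).
\]
Hence the spectrum is enhanced on the chosen interval for small $Q>0$. The function $\omega^2\Sigma(\omega,0)|\Pi'(8\pi M\omega)|$ is integrable by Eq.~(\ref{sum}), so that
\begin{equation}
H(Q)-H(0)\ge c_2Q-c_3Q^2,\qquad c_2>0,
\end{equation}
for small $Q$.

The spectrum vanishes as $\omega\to0$, by $N_l\le1/S_l$ and Eq.~(\ref{Slow}). It vanishes as $\omega\to\infty$ by Eq.~(\ref{sum}). Both limits are locally uniform in $Q$. Its peak is therefore attained at a positive frequency and has a height continuous in $Q$. Choosing the interval above to contain the Schwarzschild peak, we see that this height also rises.

For large $Q$ we use $1/T\ge2\pi d$ and Eq.~(\ref{sum}):
\begin{equation}
\frac{dH}{d\omega}\le\frac{C_0}{2\pi}\,\frac{\omega(1+2\omega d)^2}{e^{2\pi\omega d}-1}.
\end{equation}
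So the peak is $O(Q^{-1/2})$, the luminosity is $O(Q^{-1})$, and each $N_l$ tends to zero. This proves (ii).

By continuity, each of these quantities attains its maximum over $Q\ge0$ at some $Q>0$, and returns to its Schwarzschild value at a larger charge. For the peak of the scalar spectrum, this establishes the existence of a critical charge, as seen numerically in \cite{SWS}.

\subsection{The critical charge for photons}

For $s=1$ we can say more, and we allow all $Q>-M^2$. We write $q=\kappa^2t^2-m^2t^2/(1+t)$ and regard $\kappa^2$ as an energy. With
\[
z=\int_0^t\sqrt{\frac{t'}{1+t'}}\,dt',\qquad \eta=\left[t^3(1+t)\right]^{1/4},\qquad W=\eta\,\varphi_+ ,
\]
Eq.~(\ref{dual}) becomes $W_{zz}+(\kappa^2-V)W=0$, where
\[
V=\frac{m^2}{1+t}+\frac L{t^2}+\frac1{t^3}+\frac{\eta_{zz}}{\eta},\qquad
\frac{\eta_{zz}}{\eta}=-\frac{9+8t}{16t^3(1+t)} .
\]
The spin term $1/t^3$ outweighs the negative term, and
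\begin{equation}\label{Vph}
V=\frac{m^2}{1+t}+\frac L{t^2}+\frac{7}{16t^3}+\frac{1}{16t^2(1+t)} .
\end{equation}
Both $V$ and $dt/dz=(1+1/t)^{1/2}$ are CM in $t$ and independent of $\kappa$. By Property A, $V$ is CM in $z$. The solution $W$ has unit flux and $\kappa|W|^2\to1$ for every $\kappa>0$. Property B then shows that $\kappa|W|^2$ is CM in $\kappa^2$.

Near $t=0$, Eq.~(\ref{jost}) gives $\varphi_+\simeq-F/(2t)$, so that $|F|^2=4\lim_{t\to0}t^{1/2}|W|^2$. Therefore $\kappa S_l$ is CM in $\kappa^2$, and
\begin{equation}\label{Sph}
S_l=\frac1\kappa\int e^{-\tau\kappa^2}d\lambda(\tau)
\end{equation}
with a nonzero positive measure $\lambda$ depending only on $l$ and $m$. Since
\[
\frac{d^2}{d\kappa^2}\frac{e^{-\tau\kappa^2}}{\kappa}
=\left(\frac2{\kappa^3}+\frac{2\tau}{\kappa}+4\tau^2\kappa\right)e^{-\tau\kappa^2}>0,
\]
$S_l$ is strictly convex in $\kappa$. It also has a strictly negative derivative.

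The function $y=\kappa/2+m+m^2/(2\kappa)$ is convex, with its minimum at the Schwarzschild value $\kappa=m$. Consequently
\begin{equation}
\frac1{N_l}=e^{2\pi y}-1+S_l
\end{equation}
is strictly convex for $\kappa>0$, has a negative derivative for $\kappa\le m$, and tends to infinity with $\kappa$. It has exactly one minimum, which lies at $\kappa>m$, and beyond the minimum it takes its Schwarzschild value exactly once. As $\kappa=2\omega\sqrt{M^2+Q}$ increases with $Q$, this proves (iii).

\section{Conclusion and Discussion}

We have written the Hawking flux of the tidally charged black hole as $N_l=1/(e^{\omega/T}-\epsilon+S_l)$, and proved that $S_l$ decreases strictly with $Q\ge0$. It follows that a black hole with more negative tidal charge absorbs more than one of the same mass with less negative charge. This holds in every partial wave and at every frequency, for massless scalars, fermions and photons. The trend found numerically and in approximations in \cite{SWS,TSSA,dO1} thus has no exceptions for these fields. Once the mass is known, the cross section at a single frequency determines a negative tidal charge.

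The same formula explains why a colder black hole can radiate more. The temperature is stationary at the Schwarzschild point, while $S_l$ falls at first order in $Q$. The enhancement found for scalars in \cite{SWS} therefore occurs in every mode of all three fields, and it gives way to suppression at large $Q$. For a photon mode this change happens exactly once. A positive tidal charge lowers the emission in every photon mode, so an excess over the Schwarzschild photon spectrum at any frequency fixes the sign of the charge.

Our results have some limits. We have proved uniqueness of the critical charge only for individual photon modes. For scalars and fermions the potential analogous to (\ref{Vph}) is negative near $t=0$, so that argument does not apply. For these fields, and for the summed spectra, we have shown that a critical charge exists but have not determined its value. We have not studied the quasinormal frequencies. Gravitational perturbations also remain outside our analysis, since their equations require an assumption about the perturbed bulk Weyl tensor. The results above depend only on the metric on the brane.

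\end{document}
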